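\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
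\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\title{Quantum groups are $K_q$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_q$-algebra, in the sense of Gaiotto, has a bar-invariant basis which is
orthonormal modulo $q$ with respect to a twisted trace. Gaiotto found this
structure on $U_q(\mathfrak{sl}_2)$ and predicted it for a variant of $U_q(\g)$
in type ADE, and perhaps in every type. We prove the prediction in every type.
We (1) construct the trace and the basis from a Fock space model of the regular
bimodule, (2) express the trace through finite dimensional representations and
(3) show that the trace is positive semidefinite for real $q$ and unitary
flavour parameters.
\end{abstract}

\section*{Introduction}
Let $\g$ be a complex semisimple Lie algebra, $G$ the corresponding simply
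connected group, $R$ its representation ring and $U=U_q(\g)$ the quantized
enveloping algebra. The positive half of $U$ carries a bilinear form for which
the canonical basis is orthonormal modulo $q$ (\cite{Kas,Lus}). In \cite{Gai},
Gaiotto proposed that algebras of line defects in four-dimensional
$\mathcal{N}=2$ theories have a similar structure, with the form coming from a
trace. Such an algebra should have a bar-invariant basis, an automorphism $\rho$
permuting it, and a $\rho^2$-twisted trace, the {\it Schur index}, such that
\[
\Tr\bigl(\rho(L)L'\bigr)=\delta_{L,L'}+O(q)
\]
for all basis elements $L$ and $L'$. He called this a {\it $K_q$-algebra}. There
is a {\it flavoured} version, in which the algebra and the trace are defined over
$R$ (Definition \ref{defn_Kq}). In \cite[\S 2.3]{Gai} he treated
$\g=\mathfrak{sl}_2$ and stated the expectation that some variant of $U_q(\g)$ is
a $K_q$-algebra for every $\g$ of type ADE, and perhaps for every reductive $\g$.
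We prove this in all types, in the flavoured form (Theorem \ref{thm_main})%
\footnote{The variant is left unspecified in \cite{Gai}. Ours is an integral form
$\A$ of a subalgebra over which $U$ is free of rank $2^{\mathrm{rank}\,\g}$. We
pass to it in order to avoid $q^{1/2}$ (\S\ref{subsec_integral}). For
$\mathfrak{sl}_2$ it is Gaiotto's algebra (\S\ref{subsec_sl2}).}.

Bases of the whole quantum group have been constructed by Berenstein and
Greenstein (\cite{BG}), and in type ADE by Qin (\cite{Qin}) and Shen
(\cite{Shen}). These constructions do not involve a trace. Twisted traces and
their positivity were studied in rank one by Klyuev (\cite{Kly}), and for
$K$-theoretic Coulomb branches, where the trace is a contour integral, by Gaiotto
and Teschner (\cite{GT}). The latter algebras are related to quantum groups of
type A (\cite{FT}). Our argument uses no such presentation and is uniform in $\g$.

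The starting point is a choice of ordering. In $U$ one may put the $E_i$ to the
left of the $F_i$ or to the right of them. The commutator $[E_i,F_i]$ has two
terms, and we use an intermediate {\it Wick ordering}, which differs from each of
the usual orderings by one of them. It identifies $U$ with a Fock space on which
each of $E_i$ and $F_i$ acts as a creation operator plus an annihilation operator
(\S\ref{subsec_fock})\footnote{The left action is a form of Kashaev's embedding
of a Drinfeld double into a product of two Heisenberg doubles (\cite{Kashaev}).}.
The vacuum expectation value is a twisted trace, and products of dual canonical
basis elements in the Wick ordering are orthonormal modulo $q$.

To make the trace linear over $R$, which is the centre, we have to know the
central elements in the Wick ordering. On the matrix coefficients of an
irreducible representation, the change of ordering turns out to be a rescaling by
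Casimir eigenvalues (Proposition \ref{prop_reorder}). This gives a closed formula
for the trace. For example,
\[
\Tr(K_{2\mu})=\sum_{\kappa\in P_+}(-1)^{\hgt(\kappa+\kappa^*)}\,
q^{(\kappa,\kappa+2\varpi)-(\mu,\mu)}\,\dim V_\kappa[\mu]\cdot\chi_\kappa ,
\]
where $\varpi$ is the Weyl vector and $\chi_\kappa\in R$ is the character of
$V_\kappa$\footnote{In type A, series of this shape were proposed by Buican and
Nishinaka as Schur indices of Argyres--Douglas theories (\cite{BN}).}. A
computation with crystals then shows that, up to sign, each basis element is
uniquely an irreducible character times a ``singlet''. This is a version with
bases of the separation of variables of Joseph and Letzter (\cite{JL}).

Schur indices are also conjectured to give positive definite forms for real $q$
(\cite{GT,Gai}). For each unitary value of the flavour parameter we prove that
our form is positive semidefinite for all real $q$ with $0<|q|<1$. We prove
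definiteness only outside a countable set of $q$ (Theorem \ref{thm_positive}).
Positivity is not among the axioms of a $K_q$-algebra.

\smallskip

Section \ref{sec_1} recalls the axioms and the facts on canonical bases that we
need. In Section \ref{sec_2} we construct the Fock space, the inner product and a
bar-invariant basis. Section \ref{sec_3} expands the central elements in the Wick
ordering, and Section \ref{sec_4} determines their action at $q=0$. The main
theorems are deduced in Section \ref{sec_5}. The comparison with Gaiotto's example
and one routine verification are postponed to Section \ref{sec_6}.

\section*{Notations}
Let $P\supset P_+$ and $Q\supset Q_+$ be the weight and root lattices with their
positive cones. Let $\alpha_i$ and $\varpi_i$ be the simple roots and fundamental
weights, and put $\varpi:=\sum_i\varpi_i$ and $\lambda^*:=-w_0\lambda$. The
invariant form $(\ ,\ )$ gives short roots square length $2$, and $\hgt$ denotes
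the height. We put
\[
N(\beta):=\tfrac12(\beta,\beta)-(\varpi,\beta)\quad(\beta\in Q),\qquad
\Omega(\mu):=(\mu,\mu+2\varpi)\quad(\mu\in P).
\]
Then $N$ is integer valued, $N(\alpha_i)=0$, and
\begin{equation*}
N(\beta+\gamma)=N(\beta)+N(\gamma)+(\beta,\gamma),\qquad
\Omega(\mu)-\Omega(\mu-\alpha_i)=2(\mu,\alpha_i).
\end{equation*}
We use the following scalars:
\begin{itemize}
\item $v:=q^{1/2}$, $q_i:=v^{(\alpha_i,\alpha_i)}$ and $c_i:=q_i^{-1}-q_i$,
\item the field $\K:=\Q(q^{1/d})$, where $d$ is even and $d(P,P)\subset\Z$,
\item the order of vanishing $\ord$ at $q=0$, its valuation ring $\OO\subset\K$
and the maximal ideal $\mm\subset\OO$.
\end{itemize}
The ring $R$ has the $\Z$-basis $\{\chi_\kappa\mid\kappa\in P_+\}$ of irreducible
characters.

\section{$K_q$-algebras and quantum groups}\label{sec_1}
\subsection{The axioms}
\begin{defn}[\protect{\cite[\S 2.2]{Gai}}]\label{defn_Kq}
A $K_q$-algebra flavoured by $G$ is an $R[q^{\pm1}]$-algebra $A$ with the
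following data and properties.
\begin{enumerate}
\item[\textup{(F1)}] There is an antimultiplicative involution $u\mapsto\bar u$
with $\bar q=q^{-1}$.
\item[\textup{(F2)}] There is a $\Z[q^{\pm1}]$-basis $\BB$ of bar-invariant
elements. It contains all $\chi_\kappa$, and it has a subset $\BB_0$ which is an
$R[q^{\pm1}]$-basis of $A$.
\item[\textup{(F3)}] There is a $\Z[q^{\pm1}]$-algebra automorphism $\rho$ which
permutes $\BB$ and satisfies $\rho(\chi_\kappa)=\chi_{\kappa^*}$.
\item[\textup{(F4)}] There is an $R[q^{\pm1}]$-linear map $\Tr\colon A\to R((q))$
with $\Tr(\rho(u)u')=\Tr(u'\rho^{-1}(u))$. For $L,L'\in\BB$ we have
$\Tr(\rho(L)L')\in R[[q]]$, and the coefficient of the trivial character in it is
$\delta_{L,L'}+O(q)$.
\item[\textup{(F5)}] We have $\Tr\circ\rho=\rho\circ\Tr$.
\item[\textup{(F6)}] The specialization along $\dim\colon R\to\Z$, with the image
of $\BB_0$ as its basis, is a $K_q$-algebra, that is, it satisfies
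\textup{(F1)--(F5)} for the trivial group.
\end{enumerate}
\end{defn}

\subsection{The dual canonical basis}
Let $\ff$ be the $Q_+$-graded $\K$-algebra generated by elements $\theta_i$ of
weight $|\theta_i|=\alpha_i$ subject to the quantum Serre relations. Let $\sigma$
be the linear anti-automorphism fixing the $\theta_i$. Give $\ff\otimes\ff$ the
product $(x\otimes y)(x'\otimes y')=q^{-(|y|,|x'|)}xx'\otimes yy'$. For
$\beta=\sum n_i\alpha_i$ put $D_\beta:=\prod_i(1-q_i^2)^{n_i}$. We use the
following results from \cite[\S\S 1.2, 1.4, 14.2, 14.4, 33.1, 38.2, 41.1]{Lus},
where Lusztig's parameter is our $q^{-1}$.
\begin{enumerate}
\item[(B1)] There is an algebra homomorphism $r\colon\ff\to\ff\otimes\ff$ with
$r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$. There is a nondegenerate
symmetric form $(\ ,\ )_\ff$, for which the weight spaces are orthogonal, with
$(1,1)_\ff=(\theta_i,\theta_i)_\ff=1$ and $(xy,x')_\ff=(x\otimes y,r(x'))_\ff$.
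\item[(B2)] The canonical basis $B$ is a basis of the $\Z[q^{\pm1}]$-algebra
$\ff_\Z$ generated by the divided powers of the $\theta_i$, and
$r(\ff_\Z)\subset\ff_\Z\otimes\ff_\Z$. We have $\sigma(B)=B$. Each $b\in B$ is
fixed by the ring automorphism which inverts $q$ and fixes the $\theta_i$.
\item[(B3)] The Gram matrix $G_\beta$ of $B\cap\ff_\beta$ for the form
$D_\beta^{-1}(\ ,\ )_\ff$ is the identity modulo $q\Z[[q]]$. A PBW basis is a
$\Z[q^{\pm1}]$-basis of $\ff_\Z$ which is orthogonal for this form, and its square
norms are inverses of products of factors $1-q^{2k}$ with $k>0$.
\end{enumerate}
We rescale the form on $\ff_\beta$ in two ways:
\[
\{x,y\}:=v^{N(\beta)}(x,y)_\ff,\qquad
\ip{x}{y}:=D_\beta\,v^{N(\beta)}\{x,y\}.
\]
Define $\partial_i$ and $\partial_i'$ by $\{\theta_ix,y\}=\{x,\partial_iy\}$ and
$\{x\theta_i,y\}=\{x,\partial_i'y\}$. Then $\partial_i$ commutes with
$\partial'_j$. For a monomial $x$, (B1) gives
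\begin{equation}\label{eq_derivation}
\partial_ix=\sum v^{(\alpha_i,|x_2|-|x_1|)}x_1x_2,\qquad
\partial'_ix=\sum v^{(\alpha_i,|x_1|-|x_2|)}x_1x_2,
\end{equation}
where the sums run over the factorizations $x=x_1\theta_ix_2$ of the word. We
also have
\begin{equation}\label{eq_adjoint}
\ip{\theta_ix}{y}=c_iv^{(\alpha_i,|y|)}\ip{x}{\partial_iy},\qquad
\ip{x\theta_i}{y}=c_iv^{(\alpha_i,|y|)}\ip{x}{\partial'_iy}.
\end{equation}
Let $\{b^*\mid b\in B\}$ be the basis dual to $B$ under $\{\ ,\ \}$, and let
$\ff^*$ be its $\Z[v^{\pm1}]$-span. Let $x\mapsto\bar x$ be the anti-automorphism
of $\ff$ which fixes the $\theta_i$ and inverts $q^{1/d}$.

\begin{lem}\label{lem_dual}
\textup{(1)} $\ff^*$ is a subalgebra, and $r(\ff^*)\subset\ff^*\otimes\ff^*$.

\noindent\textup{(2)} Each $b^*$ is bar-invariant.

\noindent\textup{(3)} We have $\ip{b_1^*}{b_2^*}\in\delta_{b_1,b_2}+q\Z[q]$, and
this matrix is positive definite for real $q$ with $0<|q|<1$.
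\end{lem}
\begin{proof}
Part (1) is dual to the corresponding properties of $\ff_\Z$. By
\eqref{eq_derivation}, $\partial_i$ commutes with the bar. Hence $\{a,\bar
x\}=\overline{\{a,x\}}$ for a monomial $a$, and by (B2) also for $a\in B$. This
gives (2). The matrix in (3) is $G_\beta^{-1}$, so (3) follows from (B3).
\end{proof}

\subsection{The quantum group}
Let $U$ be the $\K$-algebra generated by $E_i$, $F_i$ and $K_\nu$ ($\nu\in P$),
subject to the quantum Serre relations, $K_0=1$, $K_\nu K_{\nu'}=K_{\nu+\nu'}$ and
\begin{gather*}
K_\nu E_i=q^{(\nu,\alpha_i)}E_iK_\nu,\qquad K_\nu F_i=q^{-(\nu,\alpha_i)}F_iK_\nu,\\
E_iF_j-F_jE_i=\delta_{ij}\,c_i(K_{\alpha_i}-K_{-\alpha_i}).
\end{gather*}
The usual Chevalley generators are $e_i:=-E_i/c_i$ and $f_i:=F_i/c_i$. For
$x\in\ff$ we write $x^+$, $x^-$, $x(e)$ and $x(f)$ for the results of substituting
$E_i$, $F_i$, $e_i$ and $f_i$ for $\theta_i$.

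The bar involution of $U$ is the anti-automorphism which fixes $E_i$, $F_i$ and
$K_\nu$ and inverts $q^{1/d}$. Following \cite{BG}, we use the balanced action of
the Cartan part, defined on a weight vector $u$ by
\[
z^\nu u:=v^{-(\nu,\wt u)}K_\nu u=v^{(\nu,\wt u)}uK_\nu .
\]
It commutes with the bar and satisfies
\begin{equation}\label{eq_z}
(z^\nu u)(z^{\nu'}u')=v^{(\nu,\wt u')-(\nu',\wt u)}z^{\nu+\nu'}(uu').
\end{equation}
From \eqref{eq_derivation} and \eqref{eq_z} we get
\begin{equation}\label{eq_commutator}
\begin{aligned}
x^+F_i-F_ix^+&=c_i\bigl(z^{\alpha_i}(\partial_ix)^+-z^{-\alpha_i}(\partial'_ix)^+\bigr),\\
E_iy^--y^-E_i&=c_i\bigl(z^{\alpha_i}(\partial'_iy)^--z^{-\alpha_i}(\partial_iy)^-\bigr).
\end{aligned}
\end{equation}
We define the automorphism $\rho$ of $U$ by
\[
\rho(E_i):=z^{\alpha_i}F_i,\qquad \rho(F_i):=z^{-\alpha_i}E_i,\qquad
\rho(K_\nu):=K_{-\nu}.
\]
By \eqref{eq_z} it respects the relations. It commutes with the bar, and
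\begin{equation}\label{eq_rho}
\rho\bigl(z^\nu(x^+y^-)\bigr)=z^{|x|-|y|-\nu}(x^-y^+).
\end{equation}

\section{Fock space and Wick ordering}\label{sec_2}
From now on $x,y\in\ff$ are homogeneous, $\beta:=|x|$ and $\gamma:=|y|$.

\subsection{The Fock bimodule}\label{subsec_fock}
Put $\F:=\K[P]\otimes\ff\otimes\ff$ and write its pure tensors as $z^\nu[x,y]$.
Such an element has {\it weight} $\beta-\gamma$ and {\it degree}
$\hgt(\beta+\gamma)$. (Square brackets never denote a commutator in this paper.)
We define left and right actions of the generators by
\begin{equation}\label{eq_fock}
\begin{aligned}
E_i[x,y]&:=[\theta_ix,y]+c_iv^{(\alpha_i,\beta)}z^{\alpha_i}[x,\partial'_iy],\\
F_i[x,y]&:=[x,\theta_iy]+c_iv^{(\alpha_i,\gamma)}z^{-\alpha_i}[\partial'_ix,y],\\
[x,y]E_i&:=[x\theta_i,y]+c_iv^{(\alpha_i,\beta)}z^{-\alpha_i}[x,\partial_iy],\\
[x,y]F_i&:=[x,y\theta_i]+c_iv^{(\alpha_i,\gamma)}z^{\alpha_i}[\partial_ix,y],
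\end{aligned}
\end{equation}
together with the following rules, for a generator $u$ and a weight vector
$m\in\F$:
\begin{align*}u(z^\nu m)&=v^{-(\nu,\wt u)}z^\nu(um),& K_\nu m&=v^{(\nu,\wt m)}z^\nu m,\\
(z^\nu m)u&=v^{(\nu,\wt u)}z^\nu(mu),& mK_\nu&=v^{-(\nu,\wt m)}z^\nu m.
\end{align*}

\begin{prop}\label{prop_fock}
These formulas make $\F$ a $U$-bimodule. The map $u\mapsto u[1,1]$ is an
isomorphism of bimodules $U\to\F$ which commutes with all $z^\nu$.
\end{prop}
\begin{proof}
The map $z^\nu[x,y]\mapsto z^{-\nu}[y,x]$ exchanges $E_i$ and $F_i$. The map
$z^\nu[x,y]\mapsto z^{-\nu}[\sigma x,\sigma y]$ exchanges left and right. Both
invert $K_\nu$. The required commutation of $K_\nu$ with the other operators is
immediate. So it is enough to check the four statements below.

\smallskip
\noindent(i) {\it The left operators $E_i$ satisfy the Serre relations.} Write
$E_i=X_i+Y_i$ according to the two terms in \eqref{eq_fock}. For a monomial $a$ of
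weight $\delta=\sum n_i\alpha_i$ we have
\begin{equation}\label{eq_XY}
\begin{aligned}
a(X)\,z^\nu[x,y]&=v^{-(\delta,\nu)}z^\nu[ax,y],\\
a(Y)\,z^\nu[x,y]&=\textstyle\prod_ic_i^{n_i}\cdot
v^{(\delta,\beta-\nu)-N(\delta)}z^{\nu+\delta}[x,a(\partial')y],
\end{aligned}
\end{equation}
and $a(\partial')$ is adjoint under $\{\ ,\ \}$ to right multiplication by $a$.
Hence the $X_i$ and the $Y_i$ each define an action of $\ff$. Moreover
$X_iY_j=q^{-(\alpha_i,\alpha_j)}Y_jX_i$. Thus $a\otimes a'\mapsto a(Y)a'(X)$ is an
action of $\ff\otimes\ff$. Its composite with $r$ sends $\theta_i$ to $E_i$.

\smallskip
In (ii)--(iv) we put $k:=(\alpha_i,\alpha_j)$ and use \eqref{eq_derivation}.

\smallskip
\noindent(ii) {\it The left operators satisfy the commutator relation.} We have
$E_iF_j[x,y]=S+\delta_{ij}c_iK_{\alpha_i}[x,y]$ and
$F_jE_i[x,y]=S+\delta_{ij}c_iK_{-\alpha_i}[x,y]$, where
\begin{align*}
S={}&[\theta_ix,\theta_jy]+c_iv^{(\alpha_i,\beta)+k}z^{\alpha_i}[x,\theta_j\partial'_iy]
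+c_jv^{(\alpha_j,\gamma)+k}z^{-\alpha_j}[\theta_i\partial'_jx,y]\\
&+c_ic_jv^{(\alpha_i,\beta)+(\alpha_j,\gamma)}z^{\alpha_i-\alpha_j}[\partial'_jx,\partial'_iy].
\end{align*}

\noindent(iii) {\it Left $E_i$ commutes with right $F_j$.} Both composites send
$[x,y]$ to
\begin{align*}
&[\theta_ix,y\theta_j]+\delta_{ij}c_iv^{(\alpha_i,\beta+\gamma)}z^{\alpha_i}[x,y]
+c_jv^{(\alpha_j,\gamma)-k}z^{\alpha_j}[\theta_i\partial_jx,y]\\
&+c_iv^{(\alpha_i,\beta)-k}z^{\alpha_i}[x,(\partial'_iy)\theta_j]
+c_ic_jv^{(\alpha_i,\beta)+(\alpha_j,\gamma)-2k}z^{\alpha_i+\alpha_j}[\partial_jx,\partial'_iy].
\end{align*}

\noindent(iv) {\it Left $E_i$ commutes with right $E_j$.} Both composites send
$[x,y]$ to
\begin{align*}
&[\theta_ix\theta_j,y]+c_jv^{(\alpha_j,\beta)+k}z^{-\alpha_j}[\theta_ix,\partial_jy]
+c_iv^{(\alpha_i,\beta)+k}z^{\alpha_i}[x\theta_j,\partial'_iy]\\
&+c_ic_jv^{(\alpha_i+\alpha_j,\beta)+k}z^{\alpha_i-\alpha_j}[x,\partial_j\partial'_iy].
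\end{align*}

So $\F$ is a bimodule. We have $u[1,1]=[1,1]u$ for the generators, and hence for
all $u$. The map sends both $z^\nu(x^+y^-)$ and $z^\nu(y^-x^+)$ to $z^\nu[x,y]$
plus terms of lower degree. By the triangular decomposition of $U$ it is
bijective.
\end{proof}
We identify $U$ with $\F$, and call $[x,y]\in U$ the {\it Wick ordered product} of
$x^+$ and $y^-$.

\subsection{The inner product}
We define a symmetric bilinear form and a linear form on $U$ by
\[
\ip{z^\nu[x,y]}{z^{\nu'}[x',y']}:=\delta_{\nu,\nu'}\ip{x}{x'}\ip{y}{y'},\qquad
\tau(u):=\ip{1}{u}.
\]
\begin{prop}\label{prop_adjoint}
We have $\ip{mu}{m'}=\ip{m}{\rho(u)m'}$ for all $m,m',u\in U$.
\end{prop}
\begin{proof}
The identity is multiplicative in $u$, and it is clear for $u=K_\nu$. By the
symmetry between $E_i$ and $F_i$, it remains to treat $u=E_i$. Write
$\alpha=\alpha_i$, $m=z^\nu[x,y]$ and $m'=z^{\nu'}[x',y']$, with $\beta'=|x'|$ and
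$\gamma'=|y'|$. Then
\begin{align*}
mE_i&=v^{(\alpha,\nu)}z^\nu[x\theta_i,y]+c_iv^{(\alpha,\nu+\beta)}z^{\nu-\alpha}[x,\partial_iy],\\
\rho(E_i)m'&=c_iv^{(\alpha,\nu'+\beta')}z^{\nu'}[\partial'_ix',y']
+v^{(\alpha,\nu'+\beta'-\gamma')}z^{\nu'+\alpha}[x',\theta_iy'].
\end{align*}
The first terms contribute only if $\nu=\nu'$. The second terms contribute only
if $\nu=\nu'+\alpha$, $\beta=\beta'$ and $\gamma=\gamma'+\alpha$. In each case the
two contributions agree by \eqref{eq_adjoint}.
\end{proof}

\begin{cor}\label{cor_tau}
We have
\[
\ip{u}{u'}=\tau(\rho(u)u')=\tau(u'\rho^{-1}(u)),\qquad \tau\circ\rho=\tau .
\]
The map $\rho$ is an isometry, and $\rho(z^\nu[x,y])=z^{\beta-\gamma-\nu}[y,x]$.
\end{cor}
\begin{proof}
The first equality is the case $m=1$ of Proposition \ref{prop_adjoint}. Since the
form is symmetric, $\tau(\rho(u)u')=\tau(\rho(u')u)$. Taking $u'=1$ gives
$\tau\circ\rho=\tau$. The second equality and the isometry property follow.

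By \eqref{eq_rho}, $\rho$ preserves the filtration by degree, and the last formula
holds up to terms of lower degree. Both of its sides are orthogonal to all
elements of lower degree, so they are equal.
\end{proof}

We call the elements $z^\nu[b^*,b'^*]$ ($\nu\in P$ and $b,b'\in B$) {\it
standard}. By Lemma \ref{lem_dual},
\begin{equation}\label{eq_orthonormal}
\ip{s}{s'}\in\delta_{s,s'}+q\Z[q]\qquad\text{for standard $s$ and $s'$.}
\end{equation}
Let $\LL$ be the $\OO$-span of the standard elements. Congruences between elements
of $\LL$ are taken modulo $\mm\LL$, and congruences between scalars modulo $\mm$.

\subsection{The integral form and its triangular basis}\label{subsec_integral}
\begin{lem}\label{lem_integral}
The $\Z[v^{\pm1}]$-span $U_\Z$ of the standard elements is a subalgebra. For a
standard element $s$, the difference $\bar s-s$ lies in $U_\Z$ and has lower
degree than $s$.
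\end{lem}
\begin{proof}
Let $a,y\in\ff^*$ and write $r(y)=\sum y_1\otimes y_2$. Up to a power of $v$, the
element $\prod_ic_i^{n_i}\cdot a(\partial')y$ in \eqref{eq_XY} equals
$\sum y_1\ip{a}{y_2}$. By Lemma \ref{lem_dual}, the operators $a(X)$ and $a(Y)$
preserve $U_\Z$. Since $r(a)\in\ff^*\otimes\ff^*$, so does left multiplication by
$a^+$. The same is true for $a^-$ and $K_\nu$.

By induction on the degree, each of the families $\{z^\nu((b^*)^+(b'^*)^-)\}$ and
$\{z^\nu((b'^*)^-(b^*)^+)\}$ is therefore a basis of $U_\Z$, unitriangular with
respect to the standard one. So $U_\Z$ is a subalgebra. The bar exchanges the two
families, which gives the second claim.
\end{proof}

Next we get rid of $v$. The algebra $U$ is graded by $Q\times P/2P$, where $E_i$,
$F_i$ and $K_\nu$ have the {\it classes} $(\alpha_i,0)$, $(-\alpha_i,\alpha_i)$ and
$(0,\nu)$. By \eqref{eq_fock}, $z^\nu[x,y]$ has class $(\beta-\gamma,\nu+\gamma)$.
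Number the simple roots and define a homomorphism $\phi\colon Q\to P$ by
$\phi(\alpha_i):=\sum_{j>i}(\alpha_i,\alpha_j^\vee)\varpi_j$. For
$w=\sum n_i\alpha_i$ we have
\begin{equation}\label{eq_phi}
(\phi(w),w)=\sum_{i<j}n_in_j(\alpha_i,\alpha_j)\equiv N(w)\pmod 2.
\end{equation}
\begin{defn}
Let $\A$ be the $\Z[q^{\pm1}]$-span of the standard elements whose class has the
form $(w,\phi(w))$.
\end{defn}
\begin{lem}\label{lem_A}
The module $\A$ is a subalgebra, stable under the bar and under $\rho^{\pm1}$. The
algebra $\A\otimes\Q(q)$ is generated by $K_{2\nu}$ \textup{(}$\nu\in P$\textup{)},
$K_{\phi(\alpha_i)}E_i$ and $K_{\phi(\alpha_i)+\alpha_i}F_i$.
\end{lem}
\begin{proof}
Let $U'$ be the $\Q(q)$-subalgebra generated by $E_i$, $F_i$ and $K_\nu$. By
\eqref{eq_derivation} and \eqref{eq_fock}, the $\Q(q)$-span of the elements
$v^{(\nu,\beta-\gamma)}z^\nu[x,y]$, with $x$ and $y$ monomials, is stable under
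these generators. By induction on the degree it equals $U'$.

Hence a standard element of weight $w=\beta-\gamma$ lies in $v^pU'$, where
\[
p=(\nu,w)+N(\beta)+N(\gamma)\equiv(\nu+\gamma,w)+N(w)\pmod2 .
\]
By \eqref{eq_phi}, $p$ is even for the standard elements in $\A$. So $\A$ is the
intersection of $U_\Z$, $U'$ and the sum of the components of class
$(w,\phi(w))$. Each of these three is a subalgebra stable under the bar and under
$\rho^{\pm1}$. The last claim follows from the triangular decomposition.
\end{proof}

\begin{prop}\label{prop_basis}
For each standard $s\in\A$ there is a unique bar-invariant element
\[
L(s)\in s+\textstyle\sum_{s'}q\Z[q]\,s',
\]
where $s'$ runs over the standard elements of $\A$ of lower degree. These elements
form a basis of $\A$, and
\[
\rho(L(s))=L(\rho(s)),\qquad \ip{L(s)}{L(s')}\in\delta_{s,s'}+q\Z[q].
\]
\end{prop}
\begin{proof}
This is Lusztig's argument (\cite[Lemma 24.2.1]{Lus}). By induction on the degree
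we can write $\bar s-s=\sum k_{s'}L(s')$, a finite sum with
$k_{s'}\in\Z[q^{\pm1}]$ and $\bar k_{s'}=-k_{s'}$. There are unique
$h_{s'}\in q\Z[q]$ with $k_{s'}=h_{s'}-\bar h_{s'}$, and
$L(s)=s+\sum h_{s'}L(s')$ is the only solution. The first formula follows from
uniqueness and Corollary \ref{cor_tau}, and the second from
\eqref{eq_orthonormal}.
\end{proof}

\section{Central elements}\label{sec_3}
\subsection{The adjoint action in two orderings}
We use the coproduct
\[
\Delta(e_i)=e_i\otimes1+K_{-\alpha_i}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_{\alpha_i}+1\otimes f_i,
\]
which is opposite to the one in \cite{Kas}. The adjoint action on $U$, and on the
endomorphisms of a module, is
\[
\ad(e_i)u=e_iu-q^{-(\alpha_i,\wt u)}ue_i,\qquad
\ad(f_i)u=(f_iu-uf_i)K_{-\alpha_i}.
\]
For $\mu\in P$ we put
\[
n_0(x,\mu,y):=z^{2\mu-\gamma}(y^-x^+),\qquad
n_1(x,\mu,y):=q^{-\Omega(\mu)}z^{2\mu-\gamma}[x,y].
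\]
\begin{lem}\label{lem_ad}
Fix $i$ and drop it from $\alpha_i$, $c_i$, $\theta_i$, $\partial_i$ and
$\partial_i'$. Put $\nu:=2\mu-\gamma$ and $w:=\beta-\gamma$. For both $n=n_0$ and
$n=n_1$ we have
\begin{align*}
&\ad(E_i)\,n(x,\mu,y)=v^{-(\alpha,\nu)}n(\theta x,\mu,y)-v^{(\alpha,\nu-2w)}n(x\theta,\mu,y)\\
&\qquad\qquad+c\,v^{(\alpha,\beta-\nu)}n(x,\mu,\partial'y)
-c\,v^{-(\alpha,\beta+\nu)}n(x,\mu-\alpha,\partial y),\\
&v^{(\alpha,\alpha-w)}\ad(F_i)\,n(x,\mu,y)=v^{(\alpha,\nu)}n(x,\mu,\theta y)-v^{-(\alpha,\nu)}n(x,\mu,y\theta)\\
&\qquad\qquad-c\,v^{(\alpha,\gamma-\nu)}n(\partial x,\mu,y)
+c\,v^{-(\alpha,\gamma+\nu)}n(\partial'x,\mu-\alpha,y).
\end{align*}
\end{lem}
\begin{proof}
For $u$ of weight $w$ we have
$v^{(\alpha,\alpha-w)}\ad(F_i)u=z^{-\alpha}(F_iu-uF_i)$. The formulas for $n_0$ now
follow from \eqref{eq_z} and \eqref{eq_commutator}.

For the elements $z^{2\mu-\gamma}[x,y]$, the rules \eqref{eq_fock} give the same
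first three coefficients in each formula. The fourth coefficients are
$-c\,v^{(\alpha,\nu-2w+\beta)}$ and $c\,v^{(\alpha,\gamma+\nu)}$. Each is
$q^{2(\mu,\alpha)}=q^{\Omega(\mu)-\Omega(\mu-\alpha)}$ times the displayed one. The
factor $q^{-\Omega(\mu)}$ in $n_1$ removes this difference.
\end{proof}

\subsection{Matrix coefficients and the change of ordering}
Let $V_\lambda$ ($\lambda\in P_+$) be the irreducible module with highest weight
vector $\eta_\lambda$. Here $K_\nu$ acts on the weight space $V_\lambda[\mu]$ by
$q^{(\nu,\mu)}$, and $1_\mu$ denotes the projection onto this weight space. We use
two standard facts. First, $U$ acts faithfully on $\bigoplus_\lambda V_\lambda$
(see \cite[5.11]{Jan}). Second, a tensor product of two irreducible modules is
generated by the product of a highest and a lowest weight vector (see
\cite[\S 23.3]{Lus}).

We put
\[
\Gamma(\mu,\beta,\gamma):=(-1)^{\hgt\gamma}\,v^{N(\beta-\gamma)}\,q^{(2\varpi+\gamma,\mu)-N(-\gamma)}.
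\]
\begin{defn}
For a finite direct sum $V$ of modules $V_\lambda$ and $\psi\in\End V$, we define
\begin{equation}\label{eq_ell}
\ell(\psi):=\sum_{\mu\in P}\sum_{b,b'\in B}\Gamma(\mu,|b|,|b'|)\,
\tr_V\bigl(\psi\,b(f)1_\mu b'(e)\bigr)\,n_0(b^*,\mu,b'^*).
\end{equation}
The sum is finite. We put $C_\kappa:=\ell(\mathrm{id}_{V_\kappa})$.
\end{defn}
\begin{prop}\label{prop_equivariant}
The map $\ell\colon\End V\to U$ commutes with the adjoint action.
\end{prop}
This is the well-known map from matrix coefficients to $U$ (\cite{Dri,Ros,JL}).
Since the exact powers of $v$ matter to us, we prove the proposition in
\S\ref{subsec_proof}.

\begin{prop}\label{prop_reorder}
For $\psi\in\End V_\lambda$, the formula \eqref{eq_ell} remains true if $n_0$ is
replaced by $q^{\Omega(\lambda)}n_1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_ad}, the linear map $\Psi\colon n_0(x,\mu,y)\mapsto n_1(x,\mu,y)$
commutes with the adjoint action. We have
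$\ell(1_\lambda)=q^{2(\varpi,\lambda)}K_{2\lambda}$ and
$\Psi(K_{2\lambda})=q^{-\Omega(\lambda)}K_{2\lambda}$. The element $1_\lambda$
generates $\End V_\lambda=V_\lambda\otimes V_\lambda^*$. Hence
$\ell=q^{\Omega(\lambda)}\Psi\circ\ell$ on $\End V_\lambda$.
\end{proof}

\begin{lem}\label{lem_centre}
\textup{(1)} The element $C_\kappa$ is central in $U$ and lies in $\A$.

\noindent\textup{(2)} We have $C_\kappa\,\ell(\psi)=\ell(\psi\otimes\mathrm{id}_{V_\kappa})$.

\noindent\textup{(3)} We have $\overline{C_\kappa}=C_\kappa$ and $\rho(C_\kappa)=C_{\kappa^*}$.
\end{lem}
\begin{proof}
(1) The element $C_\kappa$ is $\ad$-invariant, hence central. The divided powers
preserve a $\Z[q^{\pm1}]$-form of $V_\kappa$, so the traces in \eqref{eq_ell} lie
in $\Z[q^{\pm1}]$. They vanish unless $|b|=|b'|$ and $\kappa-\mu\in Q$. Now
Proposition \ref{prop_reorder} gives $C_\kappa\in\A$.

(2) By \eqref{eq_ell}, the coefficient of $\eta_\Lambda$ in $\ell(\psi)\eta_\Lambda$
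is $\tr_V(\psi K_{2\Lambda+2\varpi})$. Hence this coefficient is the same for the
two sides of (2). Their difference is an equivariant function of $\psi$. Its image
in $\End V_\Lambda$ is a submodule annihilated by a functional which generates the
dual module, so the image is zero. As $\Lambda$ is arbitrary, the difference
vanishes.

(3) The element $C_\kappa$ acts on $V_\Lambda$ by
$\sum_\mu\dim V_\kappa[\mu]\,q^{2(\mu,\Lambda+\varpi)}$. The bar and $\rho$ turn
\eqref{eq_ell} into expressions with all $F_i$ on the right. Apply these central
elements to the lowest weight vector of $V_\Lambda$. We get the scalars
$\sum_\mu\dim V_\kappa[\mu]\,q^{\pm2(\mu,w_0(\Lambda+\varpi))}$, with $+$ for the
bar and $-$ for $\rho$. The claim follows from the Weyl group invariance of
characters.
\end{proof}
The function $(-1)^{\hgt(\kappa+\kappa^*)}$ is a character of $P/Q$. By Lemma
\ref{lem_centre}~(2), we can regard $R$ as a central subring of $\A$ through
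\[
\chi_\kappa=(-1)^{\hgt(\kappa+\kappa^*)}C_\kappa .
\]
By Proposition \ref{prop_adjoint}, multiplication by $\chi_\kappa$ is adjoint to
multiplication by $\chi_{\kappa^*}$.

\begin{cor}\label{cor_pairing}
We have $\ip{C_\kappa}{z^\nu[x,y]}=0$ unless $\beta=\gamma$ and $\nu=2\mu-\beta$ for
some $\mu\in P$. In that case
\[
\ip{C_\kappa}{z^{2\mu-\beta}[x,y]}=q^{\Omega(\kappa)-(\mu,\mu-\beta)}\,
\tr_{V_\kappa}(x^-1_\mu y^+).
\]
\end{cor}
\begin{proof}
We have $\sum_b\ip{b^*}{x}\,b=D_\beta v^{N(\beta)}x$. By Proposition
\ref{prop_reorder}, the pairing is
\[
q^{\Omega(\kappa)-\Omega(\mu)}\,\Gamma(\mu,\beta,\beta)\,D_\beta^2\,q^{N(\beta)}
\tr_{V_\kappa}\bigl(x(f)1_\mu y(e)\bigr).
\]
Now use $N(\beta)-N(-\beta)=-2(\varpi,\beta)$ and
$x^-y^+=(-1)^{\hgt\beta}D_\beta^2\,q^{-2(\varpi,\beta)}x(f)y(e)$.
\end{proof}

\subsection{Estimates}
\begin{lem}\label{lem_decay}
For $u\in U$ we have $\ord\ip{C_\kappa}{u}\to\infty$ as $\|\kappa\|\to\infty$. For
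$u\in\A$, the series $\sum_\kappa|\ip{C_\kappa}{u}|\cdot\dim V_\kappa$ converges
locally uniformly on $\{q\in\C\mid 0<|q|<1\}$.
\end{lem}
\begin{proof}
For monomials $a,a'$ of the same weight, put
$t(a,\mu,a'):=\tr_{V_\kappa}(a(f)1_\mu a'(e))$. We claim that this is a Laurent
polynomial whose exponents are $O(\|\kappa\|)$ and whose coefficients are bounded
by a polynomial in $\|\kappa\|$, uniformly in $\mu$. This is clear for $a=a'=1$.
In general, the cyclicity of the trace gives
\[
t(a,\mu,a'\theta_i)=t(a,\mu+\alpha_i,\theta_ia')
+\tr_{V_\kappa}\bigl((e_ia(f)-a(f)e_i)1_\mu a'(e)\bigr).
\]
The last term is a sum of boundedly many traces for shorter monomials, each
multiplied by a quantum integer $[k]_{q_i}$ with $k=O(\|\kappa\|)$. We apply the
identity again to the first term. After $O(\|\kappa\|)$ steps the middle argument
is not a weight of $V_\kappa$, and the first term vanishes. The claim follows by
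induction on the length.

The lemma follows from the claim and the factor $q^{\Omega(\kappa)}$ in Corollary
\ref{cor_pairing}. For the second statement, note that by (B2) and Lemma
\ref{lem_dual}~(3) each $b^*$ is a combination of monomials whose coefficients
have no poles in $0<|v|<1$.
\end{proof}

\begin{lem}\label{lem_bounded}
We have $C_\kappa\LL\subset\LL$.
\end{lem}
\begin{proof}
Let $\ord u$ be the least order of a coefficient of $u$ in the standard basis. By
\eqref{eq_orthonormal} we have $\ord\ip{u}{u'}\ge\ord u+\ord u'$. Equality holds for
$u=u'$, because the residue field is $\Q$.

Let $u_0\ne0$, and obtain $u_1,u_2,\ldots$ by multiplying alternately by
$C_\kappa$ and $C_{\kappa^*}$. These elements are nonzero, since $U$ is a domain.
From $\ip{u_n}{u_n}=\ip{u_{n-1}}{u_{n+1}}$ we see that the sequence $\ord u_n$ is
concave. On the other hand $\ip{u_n}{u_n}=\ip{u_0}{(C_\kappa C_{\kappa^*})^nu_0}$ is
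a $\Z$-linear combination of the scalars $\ip{C_\pi}{\rho(u_0)u_0}$ with
$\pi\in P_+$. By Lemma \ref{lem_decay}, the sequence is bounded below. So it is
nondecreasing, and $\ord u_1\ge\ord u_0$.
\end{proof}

\section{Crystals and the action of the centre}\label{sec_4}
\subsection{The crystal of matrix coefficients}
We use the following results of Kashiwara (\cite{Kas}).
\begin{enumerate}
\item[(C1)] Put $b\eta_\lambda:=b(f)\eta_\lambda$ and
$B(\lambda):=\{b\in B\mid b\eta_\lambda\ne0\}$. The vectors $b\eta_\lambda$ with
$b\in B(\lambda)$ lift a crystal base of $V_\lambda$. Each $b$ lies in $B(\lambda)$
when all $(\lambda,\alpha_i)$ are large. The number $\varepsilon_i(b)$ does not
depend on $\lambda$, and neither does $\tilde f_ib$ when it is nonzero.
\item[(C2)] These vectors are orthonormal modulo $\mm$ for the symmetric form on
$V_\lambda$ with $(\eta_\lambda,\eta_\lambda)=1$ for which $K_\nu$ is self-adjoint
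and $f_i$ is adjoint to $q_i^{-1}K_{\alpha_i}e_i$.
\item[(C3)] Every crystal base is a direct sum of the ones in (C1), and a tensor
product of crystal bases is a crystal base. For our coproduct,
$\tilde f_i(p\otimes b)$ is $p\otimes\tilde f_ib$ if
$\varphi_i(b)>\varepsilon_i(p)$, and $\tilde f_ip\otimes b$ otherwise.
\end{enumerate}
Put $\varepsilon(p):=\sum_i\varepsilon_i(p)\varpi_i$. The highest elements of
$B(\xi)\otimes B(\lambda)$ are the $p\otimes1$ with $\lambda-\varepsilon(p)\in P_+$.
In a lowest element, the left factor is lowest.

For $b,b'\in B(\lambda)$ we define the matrix unit
\[
m^\lambda(b',b):=q^{(\varpi,|b|-2\lambda)}\;b'\eta_\lambda\otimes(b\eta_\lambda,-)\ \in\End V_\lambda .
\]
Let $\MM\subset\bigoplus_\lambda\End V_\lambda$ be the $\OO$-span of all matrix
units. Consider the map $V_\lambda\to V_\lambda^*$ which sends a vector $\eta$ of
weight $\lambda-\beta$ to $(-1)^{\hgt\beta}q^{(\varpi,\beta)}(\eta,-)$. It
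exchanges the actions of $e_i$ and $f_i$, so it carries a crystal base to a
crystal base. By (C3), the matrix units give a crystal base for the adjoint
action, up to signs, with lattice $\MM$.

Choose decompositions $V_\lambda\otimes V_\kappa=\bigoplus_bV_{\lambda+\kappa-|b|}$
compatible with the crystal bases, where $b\in B(\lambda)$ and
$\kappa-\varepsilon(b)\in P_+$. Let $j_b$ and $\mathrm{pr}_b$ be the inclusions and
projections. We define an equivariant operator on $\bigoplus_\lambda\End V_\lambda$
by
\[
T_\kappa\psi:=\sum_b\mathrm{pr}_b\circ(\psi\otimes\mathrm{id}_{V_\kappa})\circ j_b .
\]
Lemma \ref{lem_centre}~(2) says that $\ell(T_\kappa\psi)=C_\kappa\ell(\psi)$.

\begin{prop}\label{prop_crystal}
The lattice $\MM$ has a basis $\{m_{J,\pi}\}$, where $J$ runs over some set and
$\pi$ over $P_+$, with the following properties. Modulo $\mm\MM$ it agrees with the
basis of matrix units up to signs, and
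\[
T_\kappa m_{J,\pi}\equiv\sum_{\pi'}\,[V_\pi\otimes V_\kappa:V_{\pi'}]\;m_{J,\pi'}\pmod{\mm\MM}.
\]
\end{prop}
\begin{proof}
(Step 1) Let $\xi\in P_+$. An intertwiner
$\Phi\colon V_\xi\otimes V_\lambda\to V_\lambda$ gives an equivariant map
\[
\iota_\Phi\colon V_\xi\to\End V_\lambda,\qquad
\zeta\mapsto q^{-(\varpi,\xi)}\Phi(\zeta\otimes-),
\]
and every equivariant map arises in this way from a unique $\Phi$. By (C3), the
intertwiners have a basis $\{\Phi_{p,\lambda}\}$ indexed by the $p\in B(\xi)$ of
weight zero with $\lambda-\varepsilon(p)\in P_+$. Here $\Phi_{p,\lambda}$ preserves
the crystal lattices. Modulo $\mm$, it maps the component of $p\otimes1$
isomorphically to $B(\lambda)$ and kills the other components.

Let $\zeta_0\in V_\xi$ be the lowest canonical basis vector, and take
$\Phi=\Phi_{p,\lambda}$. By (C2) we can write
$\Phi(\zeta_0\otimes-)=\sum k_{b',b}\,b'\eta_\lambda\otimes(b\eta_\lambda,-)$ with
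$k_{b',b}\in\OO$ and $|b'|=|b|+\xi^*$. Hence
\[
\iota_\Phi(\zeta_0)=\sum k_{b',b}\;q^{(\varpi,2\lambda-|b'|)}\,m^\lambda(b',b).
\]
The exponent equals $(\varpi,\lambda-|b'|-w_0\lambda)$. It is zero for the lowest
element $b'$ and positive otherwise. For the lowest $b'$, we have
$k_{b',b}\equiv1$ if $\zeta_0\otimes b$ is the lowest element of the component of
$p\otimes1$, and $k_{b',b}\equiv0$ otherwise. So $\iota_\Phi(\zeta_0)$ is congruent
to a matrix unit, and distinct $p$ give distinct matrix units.

Applying the operators $\tilde e_i$, we see that $\iota_\Phi$ maps $B(\xi)$ onto a
component of the crystal of $\End V_\lambda$, up to signs. The number of the $p$ is
the multiplicity of $V_\xi$, so every component is obtained once. For a triple
$J=(\xi,\zeta,p)$, where $\zeta$ is a canonical basis vector of $V_\xi$ and
$p\in B(\xi)$ has weight zero, we put
\[
m_{J,\pi}:=\iota_{\Phi_{p,\lambda}}(\zeta),\qquad \lambda=\pi+\varepsilon(p).
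\]
These elements form a basis with the first property.

\smallskip

\noindent(Step 2) We have $T_\kappa\circ\iota_\Phi=\sum_b\iota_{\Phi^b}$, where
\[
\Phi^b:=\mathrm{pr}_b\circ(\Phi\otimes\mathrm{id})\circ(\mathrm{id}\otimes j_b).
\]
This map preserves the crystal lattices, so it is an $\OO$-linear combination of
the $\Phi_{p',\lambda+\kappa-|b|}$. The residues of the coefficients are found by
evaluating on $p'\otimes1$. Since $j_b(1)=b\otimes1$ in the crystal, the residue
is $1$ if $\Phi(p'\otimes b)=b$ in the crystal, and $0$ otherwise.

Write $b=\tilde f_{i_k}\cdots\tilde f_{i_1}1$. The condition $\Phi(p'\otimes b)=b$
means that $\tilde f_{i_k}\cdots\tilde f_{i_1}(p\otimes1)=p'\otimes b$. Both $p$ and
$p'$ have weight zero, so this holds exactly when $p'=p$ and every operator acts on
the right factor. By (C3), the latter means that $\varphi_i>\varepsilon_i(p)$ at
each step. Replacing $\lambda$ by $\pi=\lambda-\varepsilon(p)$ lowers $\varphi_i$ by
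$\varepsilon_i(p)$, so this is equivalent to $b\in B(\pi)$. In that case
$p\otimes b\otimes1$ is indeed a highest element, since $\Phi\otimes\mathrm{id}$
sends it to $b\otimes1$. Therefore
\[
T_\kappa m_{J,\pi}\equiv\sum_{b\in B(\pi),\ \kappa-\varepsilon(b)\in P_+}m_{J,\,\pi+\kappa-|b|},
\]
and the sum is the decomposition of $V_\pi\otimes V_\kappa$.
\end{proof}

\subsection{The limit of large highest weights}
For $\psi$ of weight $w$ we put $\hat\ell(\psi):=v^{-N(-w)}\ell(\psi)$. Since
$T_\kappa$ preserves weights, we still have
$\hat\ell(T_\kappa\psi)=C_\kappa\hat\ell(\psi)$.

\begin{lem}\label{lem_limit}
Fix $b,b'\in B$. If all $(\lambda,\alpha_i)$ are sufficiently large, then
$\hat\ell(m^\lambda(b',b))$ lies in $\LL$, and
\[
\hat\ell\bigl(m^\lambda(b',b)\bigr)\equiv\pm z^{2\lambda-|b'|}[b^*,(\sigma b')^*].
\]
\end{lem}
\begin{proof}
Put $\beta=|b|$ and $\gamma=|b'|$. By Proposition \ref{prop_reorder},
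$\ell(m^\lambda(b',b))$ is a combination of the standard elements
$z^{2\lambda-\gamma-\delta}[a^*,a'^*]$, where $\delta\in Q_+$ and $a,a'\in B$ have
weights $\beta-\delta$ and $\gamma-\delta$. The coefficient is
\[
q^{\Omega(\lambda)-\Omega(\lambda-\delta)}\,
\Gamma(\lambda-\delta,|a|,|a'|)\,q^{(\varpi,\beta-2\lambda)}\,
\bigl(b\eta_\lambda,\,a(f)a'(e)\,b'\eta_\lambda\bigr).
\]
Up to a factor independent of $\lambda$, this equals
\[
q^{2(\lambda,\delta)}\cdot q^{(\lambda,|a'|)}\bigl(b\eta_\lambda,\,a(f)a'(e)\,b'\eta_\lambda\bigr).
\]
By \eqref{eq_commutator} we have
$q^{(\lambda,\alpha_i)}e_i\,x(f)\eta_\lambda=(x'+q^{2(\lambda,\alpha_i)}x'')(f)\eta_\lambda$,
with $x'$ and $x''$ independent of $\lambda$. Together with (C2), this shows that
the expression after the dot is a fixed polynomial in the
$q^{2(\lambda,\alpha_i)}$. So for $\delta\ne0$ the coefficient lies in $\mm$ when
$\lambda$ is large.

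For $\delta=0$ we use the adjoint $q_if_iK_{-\alpha_i}$ of $e_i$. It gives
\[
(\eta_\lambda,a'(e)\,b'\eta_\lambda)
=q^{(\gamma,\gamma)/2-(\lambda,\gamma)}\bigl((\sigma a')\eta_\lambda,b'\eta_\lambda\bigr).
\]
So the coefficient is
$\pm v^{N(\gamma-\beta)}(b\eta_\lambda,a\eta_\lambda)\,((\sigma a')\eta_\lambda,b'\eta_\lambda)$,
and the claim follows from (C2).
\end{proof}

\subsection{Singlets}
\begin{defn}
A standard element $s$ is a singlet if $\ip{s}{C_\kappa s}\in\mm$ for all
$\kappa\ne0$.
\end{defn}
The set of singlets is stable under $\rho^{\pm1}$ and under all $z^\nu$. It
contains $1$, by Corollary \ref{cor_pairing}.

\begin{lem}\label{lem_singlet}
For each standard element $s$ there are a singlet $s_0$ and $\pi\in P_+$ with
$C_\pi s_0\equiv\pm s$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_limit}, for large $n$ there is a matrix unit
$m_n=m^{n\varpi}(b',b)$, with $b$ and $b'$ independent of $n$, such that
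$\hat\ell(m_n)\equiv\pm z^{\nu_n}s$. Here $\nu_n-2n\varpi$ is constant.

Fix $\kappa$. For the matrix units $m^\lambda(a',a)$ occurring in $T_\kappa m_n$,
the data $\lambda-n\varpi$, $a$ and $a'$ range over a finite set independent of
$n$. So for large $n$, Lemma \ref{lem_limit} applies to all of them, and sends
distinct matrix units to distinct standard elements. The operators $z^\nu$ are
isometries which commute with $C_\kappa$. Write $m_n\equiv\pm m_{J_n,\pi_n}$. Then
Lemma \ref{lem_bounded} and Proposition \ref{prop_crystal} give
\begin{equation}\label{eq_transfer}
\ip{s}{C_\kappa s}\equiv[V_{\pi_n}\otimes V_\kappa:V_{\pi_n}]\qquad\text{for large $n$.}
\end{equation}

We show that $\pi_n$ is bounded. By Lemma \ref{lem_decay}, we can choose $k$ so that
the left hand side of \eqref{eq_transfer} lies in $\mm$ for each
$\kappa=k(\varpi_i+\varpi_i^*)$. For such $\kappa$ the module $V_\kappa$ occurs in
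$\End V_{k\varpi_i}$, so there is $p\in B(\kappa)$ of weight zero with
$k\varpi_i-\varepsilon(p)\in P_+$. If $(\pi_n,\alpha_i^\vee)\ge k$, this $p$ would
make the right hand side positive. Hence $(\pi_n,\alpha_i^\vee)<k$ for large $n$.

Pass to a subsequence on which $\pi_n=\pi$ is constant. The element $m_{J_n,0}$
occurs in $T_{\pi^*}m_n$ modulo $\mm$. Passing to a further subsequence, we may
assume that $m_{J_n,0}\equiv\pm m^{n\varpi+\mu}(a',a)$ with fixed $\mu$, $a$ and
$a'$. The image of this matrix unit under $\hat\ell$ is congruent to
$\pm z^{\nu_n}s_0$ for a fixed standard element $s_0$. The argument for
\eqref{eq_transfer} gives $\ip{s_0}{C_\kappa s_0}\equiv[V_\kappa:V_0]$, so $s_0$ is
a singlet. In the same way, $T_\pi m_{J_n,0}\equiv m_{J_n,\pi}$ gives
$C_\pi s_0\equiv\pm s$.
\end{proof}

\begin{defn}
\[
\BB_0:=\{L(s)\mid s\in\A\text{ is a singlet}\},\qquad
\BB:=\{\chi_\kappa L\mid\kappa\in P_+,\ L\in\BB_0\}.
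\]
\end{defn}
\begin{prop}\label{prop_separation}
The elements $\chi_\kappa L$ \textup{(}$\kappa\in P_+$, $L\in\BB_0$\textup{)} run
through the basis $\{L(s)\}$ of $\A$ exactly once, up to signs.
\end{prop}
\begin{proof}
By Lemmas \ref{lem_centre} and \ref{lem_bounded}, $\chi_\kappa L$ is a
bar-invariant element of $\A\cap\LL$. So its coefficients in the basis $\{L(s)\}$
lie in $\Z[q]\cap\Z[q^{-1}]=\Z$. The sum of their squares is congruent to
$\ip{L}{\chi_{\kappa^*}\chi_\kappa L}\equiv1$. Hence $\chi_\kappa L=\pm L(s)$ for
some $s$. Every $s\in\A$ occurs by Lemma \ref{lem_singlet}, because $s_0$ has the
same class as $s$.

It remains to prove that $\ip{L}{\chi_\pi L'}\equiv\delta_{\pi,0}\delta_{L,L'}$ for
$L,L'\in\BB_0$, since then the $\chi_\kappa L$ are orthonormal modulo $\mm$. If
this pairing is not in $\mm$, then $L=\pm\chi_\pi L'$ by the first part. For
$\kappa=\pi+\pi^*$ we get
$\ip{L}{\chi_\kappa L}\equiv[V_\pi\otimes V_\kappa:V_\pi]=1$. Since $L$ comes from a
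singlet, $\pi=0$, and then $L=L'$.
\end{proof}

\section{The trace}\label{sec_5}
\subsection{The $K_q$-algebra structure}
\begin{defn}
For $u\in\A$ we put
\[
\Tr(u):=\sum_{\kappa\in P_+}\ip{\chi_\kappa}{u}\,\chi_\kappa
=\sum_{\kappa\in P_+}\tau(\chi_{\kappa^*}u)\,\chi_\kappa .
\]
\end{defn}
By Lemma \ref{lem_decay}, the sum converges in $R((q))$.

\begin{thm}\label{thm_main}
For every semisimple $\g$, the algebra $\A$ with the bar involution, the basis
$\BB\supset\BB_0$, the automorphism $\rho$ and the trace $\Tr$ is a $K_q$-algebra
flavoured by $G$. The trace vanishes on elements of nonzero weight. On the standard
elements of weight zero it is given by
\begin{equation}\label{eq_trace}
\Tr\bigl(z^{2\mu-\beta}[x,y]\bigr)=\sum_{\kappa\in P_+}(-1)^{\hgt(\kappa+\kappa^*)}\,
q^{\Omega(\kappa)-(\mu,\mu-\beta)}\tr_{V_\kappa}(x^-1_\mu y^+)\cdot\chi_\kappa .
\end{equation}
\end{thm}
\begin{proof}
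Axiom (F1) is contained in Lemma \ref{lem_A}. Axiom (F2) follows from Proposition
\ref{prop_separation} and $1\in\BB_0$. By Proposition \ref{prop_basis}, $\rho$
permutes $\BB_0$. With Lemma \ref{lem_centre}~(3), this gives (F3).

The trace is $R$-linear, because
\[
\Tr(\chi_\pi u)=\sum_{\kappa,\kappa'}[V_{\pi^*}\otimes V_\kappa:V_{\kappa'}]\,
\ip{\chi_{\kappa'}}{u}\,\chi_\kappa=\chi_\pi\Tr(u).
\]
Since the $\chi_\kappa$ are central, the twisted cyclicity in (F4) and the axiom
(F5) follow from Corollary \ref{cor_tau}. The coefficient of $\chi_\kappa$ in
$\Tr(\rho(L)L')$ is $\ip{\chi_\kappa L}{L'}$. So Propositions \ref{prop_basis} and
\ref{prop_separation} give
\begin{equation}\label{eq_singlet_trace}
\Tr(\rho(L)L')\in\delta_{L,L'}+qR[[q]]\qquad(L,L'\in\BB_0).
\end{equation}
By $R$-linearity and the orthonormality of characters, this implies the rest of
(F4). The kernel of $\dim\colon R\to\Z$ is stable under the bar and $\rho$, so all
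the data descend to the specialization, and \eqref{eq_singlet_trace} gives (F6).
The last two statements are Corollary \ref{cor_pairing}.
\end{proof}
\begin{rem}
For a reductive Lie algebra $\g\oplus\mathfrak{z}$, let $Z$ be a torus with Lie
algebra $\mathfrak{z}$. The tensor product of $\A$ with the representation ring of
$Z$ is a $K_q$-algebra flavoured by $G\times Z$. So the reductive case is covered
as well.
\end{rem}

\subsection{Positivity for real $q$}
Let $q$ be real with $0<|q|<1$, and let $\A_q$ be the specialization of $\A$ with
complex coefficients. We extend $\rho$ to $\A_q$ antilinearly. Let $g$ be an
element of a maximal compact subgroup $G_c\subset G$. By Lemma \ref{lem_decay},
\[
\Tr_g(u):=\sum_\kappa\tau(\chi_{\kappa^*}u)\,\chi_\kappa(g)
\]
converges absolutely and uniformly in $g$. It factors through the quotient
$\A_{q,g}$ of $\A_q$ by the relations $\chi_\kappa=\chi_\kappa(g)$, and this
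quotient has the basis $\BB_0$.

\begin{thm}\label{thm_positive}
The form $\Tr_g(\rho(u)u')$ on $\A_{q,g}$ is Hermitian and positive semidefinite
for all such $q$ and $g$. For each $g$, it is positive definite for all but
countably many $q$.
\end{thm}
\begin{proof}
By Lemma \ref{lem_dual}~(3) and Corollary \ref{cor_tau}, the form $\tau(\rho(u)u')$
on $\A_q$ is positive definite. For $h\in R\otimes\C$, the orthogonality of
characters gives
\[
\int_{G_c}|h(g)|^2\,\Tr_g(\rho(u)u)\,dg=\tau\bigl(\rho(hu)\,hu\bigr)\ge0 .
\]
Such $h$ are dense in the continuous class functions. Hence $\Tr_g(\rho(u)u)\ge0$
for all $g$, which is the first claim.

Fix $g$ and a finite subset of $\BB_0$. By Lemma \ref{lem_decay} and
\eqref{eq_singlet_trace}, its Gram determinant is holomorphic on $|q|<1$ and has
the value $1$ at $q=0$. So it has at most countably many zeros. There are countably
many finite subsets, and the second claim follows.
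\end{proof}

\section{Example and appendix}\label{sec_6}
\subsection{The case of $\mathfrak{sl}_2$}\label{subsec_sl2}
Here $\phi=0$ and $2P=Q$. Put $K:=K_\alpha$, which is the inverse of the generator
$K$ in \cite{Gai}. By \eqref{eq_fock} and \eqref{eq_ell},
\[
\chi_1=FE-qK-q^{-1}K^{-1}=[\theta,\theta]-q(K+K^{-1}).
\]
The algebra $\A$ is generated by $E$, $F$ and $K^{\pm1}$. The leading term of
$\chi_k$ is $[\theta^k,\theta^k]$. By Proposition \ref{prop_separation}, $\BB_0$
therefore consists of the elements $z^{n\alpha}E^k$ and $z^{n\alpha}F^k$. Thus the
algebra, the basis and $\rho$ are those of \cite[\S 2.3]{Gai}. Put
$\chi_1=t+t^{-1}$. Formula \eqref{eq_trace} and Kronecker's case of the
${}_1\psi_1$ summation give
\begin{align*}
\sum_{n\in\Z}\Tr(K^n)\,X^n&=\sum_{k,l\ge0}(-q)^{k+l}q^{2kl}X^{k-l}\chi_{k+l}\\
&=\frac{(q^2;q^2)_\infty^2\,(q^2t^2;q^2)_\infty\,(q^2t^{-2};q^2)_\infty}
{\prod_{\pm,\pm}(-qt^{\pm1}X^{\pm1};q^2)_\infty}.
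\end{align*}
This is Gaiotto's trace multiplied by
$(q^2t^2;q^2)_\infty(q^2t^{-2};q^2)_\infty=1+O(q^2)$. The axioms allow such an
overall factor.

\subsection{Proof of Proposition \ref{prop_equivariant}}\label{subsec_proof}
For $u$ in the span of the elements $n_0$, define the coordinates $u(a,\mu,a')$,
for $a,a'\in\ff$ and $\mu\in P$, by
\[
n_0(x,\mu',y)(a,\mu,a'):=\delta_{\mu,\mu'}\{a,x\}\{a',y\}.
\]
Put $t_\psi(a,\mu,a'):=\tr_V(\psi\,a(f)1_\mu a'(e))$. Then \eqref{eq_ell} says that
\[
\ell(\psi)(a,\mu,a')=\Gamma(\mu,|a|,|a'|)\,t_\psi(a,\mu,a').
\]
The map $\ell$ preserves weights. Let $u$ and $\psi$ have weight $w$, and put
$\beta:=|a|$, $\gamma:=|a'|$ and $\nu:=2\mu-\gamma$. We drop the index $i$ as in
Lemma \ref{lem_ad}, and write $v^{\delta}$ for $v^{(\alpha,\delta)}$ when $\delta$
is a weight.

By Lemma \ref{lem_ad}, the value of $\ad(e_i)u$ or $\ad(f_i)u$ at $(a,\mu,a')$ is a
combination of four values of $u$. By \eqref{eq_commutator} we have
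\begin{align*}
e_i\,a(f)1_\mu&=a(f)1_{\mu+\alpha}e_i
+c^{-1}\bigl(v^{\beta-\alpha-2\mu}\,\partial a-v^{2\mu+\alpha-\beta}\,\partial'a\bigr)(f)\,1_\mu,\\
1_\mu a'(e)f_i&=f_i1_{\mu+\alpha}a'(e)
+c^{-1}\,1_\mu\bigl(v^{-\nu-\alpha}\,\partial'a'-v^{\nu+\alpha}\,\partial a'\bigr)(e).
\end{align*}
So the value of $t_{\ad(e_i)\psi}$ or $t_{\ad(f_i)\psi}$ at $(a,\mu,a')$ is a
combination of the values of $t_\psi$ at the same four arguments. The tables below
list these arguments and both sets of coefficients. The third column is the value
of $\Gamma$ at the argument, divided by $\Gamma(\mu,\beta,\gamma)$.

For $e_i$ we have $\beta-\gamma=w+\alpha$, and the table is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{argument}&\text{coefficient for }u&\text{ratio of }\Gamma&\text{coefficient for }t_\psi\\ \hline
(\partial a,\mu,a')&-c^{-1}v^{-\nu}&v^{-w}&-c^{-1}v^{-\nu-w}\\
(\partial'a,\mu,a')&c^{-1}v^{\nu-2w}&v^{-w}&c^{-1}v^{\nu-3w}\\
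(a,\mu,a'\theta)&-v^{\beta-\nu+\alpha}&-v^{2\mu-2\gamma-2\alpha-w}&1\\
(a,\mu+\alpha,\theta a')&v^{-\beta-\nu-\alpha}&-v^{2\mu+2\alpha-w}&-v^{-2w}
\end{array}
\]
For $f_i$ we have $\beta-\gamma=w-\alpha$. The factor $K_{-\alpha}$ in
$\ad(f_i)\psi$ contributes $v^{2\beta-2\mu}$, and the table is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{argument}&\text{coefficient for }u&\text{ratio of }\Gamma&\text{coefficient for }t_\psi\\ \hline
(a,\mu,\partial a')&c^{-1}v^{w+\nu}&-v^{\beta+\gamma-2\mu}&-c^{-1}v^{2\beta-2\mu+\nu+\alpha}\\
(a,\mu,\partial'a')&-c^{-1}v^{w-\nu-2\alpha}&-v^{\beta+\gamma-2\mu}&c^{-1}v^{2\beta-2\mu-\nu-\alpha}\\
(\theta a,\mu,a')&-v^{\beta-\nu}&v^{\beta-\gamma}&-v^{2\beta-2\mu}\\
(a\theta,\mu+\alpha,a')&v^{\beta-\gamma-2\mu-2\alpha}&v^{\beta+\gamma+2\alpha}&v^{2\beta-2\mu}
\end{array}
\]
In each row, the last entry is the product of the two entries before it. Hence
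$\ell$ commutes with $\ad(e_i)$ and $\ad(f_i)$.\qed

\end{document}
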